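\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\Oo}{\widetilde{\Omega}}
\newcommand{\rtmf}{\widetilde{tmf}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[String bordism of $BE_8$ beyond dimension $14$]{The String Bordism of $BE_8$ through dimension $20$, and in all dimensions away from $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the String bordism groups of $BE_8$ and $K(\Z,4)$ through dimension $20$, and those of all their cartesian powers through dimension $19$. With $6$ inverted, we determine the String bordism groups of $BE_8$ in every dimension.
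\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the bordism groups of String manifolds equipped with one or more principal $E_8$-bundles. Hill computed these groups for one and for two bundles through dimension $14$ \cite{Hill}, following the Spin computations of Stong and Edwards \cite{Stong,Edwards}. He found that the nonzero groups $\Oo_k^{String}BE_8$ in this range are $\Z$, $\Z$, $\Z/2$, $\Z/2$, $\Z^2$, for $k=4,8,9,10,12$. Twisted variants have since been studied in low dimensions \cite{BDDM,Debray}, but we know of no computation of these groups past dimension $14$.

In Hill's range $BE_8$ can be replaced by $K(\Z,4)$. Our first theorem continues into the range where the two spaces differ.

\begin{thm}\label{thm:one}
In dimensions $15$ through $20$, the reduced String bordism groups are
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
k&15&16&17&18&19&20\\ \hline
K(\Z,4)&0&\Z^3&(\Z/2)^2&(\Z/2)^3&\Z/2&\Z^5\oplus\Z/2\\ \hline
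BE_8&0&\Z^4&(\Z/2)^3&(\Z/2)^4&\Z/2&\Z^6\oplus\Z/2\\ \hline
\end{array}
\]
\end{thm}

Stably, $X^n$ is the wedge over $m\geq1$ of $\binom nm$ copies of $X^{\wedge m}$. Since $BE_8^{\wedge m}$ is $(4m-1)$-connected, the next theorem completes the computation for any number of bundles through dimension $19$. Its entries with $m=2$ and $k\le14$ are Hill's.

\begin{thm}\label{thm:two}
For $X=BE_8$ or $K(\Z,4)$, the groups $\Oo_k^{String}(X^{\wedge m})$ are
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
k&12&13&14&15&16&17&18&19\\ \hline
m=2&\Z^2\oplus\Z/3&0&(\Z/2)^2&0&\Z^4\oplus\Z/3\oplus\Z/30&(\Z/2)^2&(\Z/2)^5&\Z/2\\ \hline
m=3&\Z&0&(\Z/2)^2&0&\Z^3\oplus(\Z/3)^2&\Z/2&(\Z/2)^7&0\\ \hline
m=4&0&0&0&0&\Z&0&(\Z/2)^3&0\\ \hline
\end{array}
\]
\end{thm}

Away from $2$ and $3$ we remove the bound on the dimension. The difficulty here is the prime $5$, at which $E_8$ has torsion. The closest earlier result is Kameko and Yagita's computation of the Brown--Peterson cohomology of $BE_8$ at that prime \cite{KY}. Put $\Pi(q)=\prod_{i\geq2}(1-q^{4i})^{-1}$.

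\begin{thm}\label{thm:three}
For even $k$, the unreduced group $\Omega_k^{String}(BE_8)[\frac16]$ is a free $\Z[\frac16]$-module. Its rank is the coefficient of $q^k$ in
\[
\Pi(q)\prod_{d\in\{2,8,12,14,18,20,24,30\}}(1-q^{2d})^{-1}.
\]
For odd $k$ it is a finite $5$-group, and its number of summands $\Z/5^j$ is the coefficient of $q^k$ in
\[
q^{65+248(j-1)}\,\frac{(1-q^8)(1-q^{48})(1-q^{248})^2}{(1-q^{62})(1-q^{200})(1-q^{240})}\,\Pi(q).
\]
In particular, the first torsion of order prime to $6$ is a $\Z/5$ in dimension $65$.
\end{thm}

We do not determine the $2$- and $3$-torsion beyond the ranges of the first two theorems. No machine computation is used apart from what is contained in \cite{Hill}.

\section{Computational Reductions}

Write $K=K(\Z,4)$, and let $a$ be its fundamental class. Through degree $24$, the ring $H^*(K;\F_2)$ is polynomial on the primitive classes
\[
a,\quad b=Sq^2a,\quad c=Sq^3a,\quad d=Sq^4b,\quad e=Sq^5b,\quad f=Sq^6c,\quad g=Sq^8d,\quad Sq^9d,\quad Sq^{10}e.
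\]
The Adem relations give the following table.
\[
\begin{array}{c|cccccc}
&a&b&c&d&e&f\\ \hline
Sq^1&0&c&0&e&0&c^2\\
Sq^2&b&0&0&b^2&f&0\\
Sq^4&a^2&d&e&c^2&0&0
\end{array}
\]
The Milnor primitives are denoted $Q_i$.

\subsection{Reduction to $tmf$ and $K(\Z,4)$}

The orientation $MString\to tmf$ is $15$-connected \cite{Hill} and is onto in homotopy \cite{Dev}. Also $\Omega_{15}^{String}=\Z/2$ and $\Omega_{16}^{String}=\Z^2$ \cite{Giambalvo,HR}, while $\pi_{15}tmf=\Z/2$ and $\pi_{16}tmf=\Z$. So the fiber of the orientation has lowest homotopy group $\Z$, in degree $16$. For $X$ a smash power of $K$ or $BE_8$, it follows that $\Oo_k^{String}X=\rtmf_kX$ when $k\le19$. For $X=K$ or $BE_8$, the group $\rtmf_{21}X$ is finite, and we have an exact sequence
\begin{equation}\label{eq:twenty}
0\to\Z\to\Oo_{20}^{String}X\to\rtmf_{20}X\to0.
\end{equation}

\begin{lem}\label{lem:Y}
The fiber $Y$ of $\Sigma^\infty BE_8\to\Sigma^\infty K$ has $21$-skeleton $S^{16}\cup e^{20}$, with attaching map a generator of $\pi_3^s$. Hence $tmf_kY=\Z,\Z/2,\Z/2,0,\Z$ for $k=16,\dots,20$.
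\end{lem}

\begin{proof}
We use two classical facts. The $3$-connected cover of $E_8$ has the homology of $S^{15}$ below degree $23$ \cite{Kachi}. For $p=2,3$, no indecomposable element of $H^{15}(E_8;\F_p)$ is primitive \cite{IKT,KonoMimura}.

By the first fact, $H^*(K,BE_8)$ is free over $H^*(K)$ on a class $U$ of degree $17$, through degree $23$. This gives the cells. Let $\rho\in H^{17}(K;\F_p)$ be the image of $U$. If $\rho$ were zero, a class in $H^{16}(BE_8;\F_p)$ would be nonzero on $\pi_{16}$, and its suspension would contradict the second fact.

At $3$, the operation $\mathcal P^1$ is injective on $H^{17}(K)=\langle a^2,\mathcal P^1a\rangle\cdot Q_0\mathcal P^1a$, so $\mathcal P^1U\neq0$. At $2$, the class $\rho$ vanishes on the subgroup $Spin(13)$, on which $a$ restricts to $w_4$. The only relation of degree $17$ there is $w_4w_{13}+w_6w_{11}+w_7w_{10}$ \cite{Quillen}. Thus $\rho=af+be+cd+abc$, and $Sq^4\rho=a\rho\neq0$. So $Sq^4U\ne0$.
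\end{proof}

In particular, $\rtmf_k(BE_8^{\wedge m})=\rtmf_k(K^{\wedge m})$ for $m\geq2$ and $k\le19$.

\subsection{Forms of the Descent Spectral Sequence}

Localize at $p$. Let $E$ be $tmf_1(3)$ if $p=2$, $tmf_1(2)$ if $p=3$, and $tmf$ otherwise. Put $A=\pi_*E$ and $\Gamma=\pi_*(E\wedge_{tmf}E)$. There is a spectral sequence \cite{Bauer,Mathew}
\[
\Ext^{s,n}(\widetilde E_*X):=\Ext_\Gamma^{s,n}(A,\widetilde E_*X)\Longrightarrow\rtmf_{n-s}X,
\]
in which $d_r$ has bidegree $(r,r-1)$. We give $E$ the $p$-typical orientation coming from its Weierstrass curve, with logarithm $\ell(z)=\sum\ell_iz^{p^i}$. Below, $C_4$ and $C_6$ are rational multiples of $c_4$ and $c_6$, so they generate the ring of primitives of $A\otimes\Q$.

At $p=2$ we have $A=\Z_{(2)}[a_1,a_3]$, and $\Gamma$ is $A$-free with $\bar\Gamma=\Gamma/(2,a_1,a_3)=\F_2[s,t]/(s^4,t^2)$. Put $x=a_1/2$ and $y=a_3/2$. The coaction is
\[
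x\mapsto x+s,\qquad y\mapsto y+x(s^2+2xs)/3+t.
\]
The invariant differential is $((1-a_1z)^2-4a_3z^3)^{-1/2}dz$, and
\begin{gather*}
C_4=x^4-6xy,\qquad C_6=2x^6-18x^3y+27y^2,\\
\ell_1=x,\qquad \ell_2=2x^3+y,\qquad \ell_3=16x^7+120x^4y+30xy^2.
\end{gather*}

At $p=3$ we have $A=\Z_{(3)}[a_2,a_4]$ and $\Gamma=A[r]/(r^3+a_2r^2+a_4r)$. Put $x=a_2/3$, with coaction $x\mapsto x+r$. The invariant differential is $((1-a_2z^2)^2-4a_4z^4)^{-1/2}dz$, and
\[
C_4=3x^2-a_4,\qquad C_6=xC_4-x^3,\qquad \ell_1=x,\qquad \ell_2=51x^4-16x^2C_4+\tfrac23C_4^2.
\]
Let $\partial$ be the coefficient of $r$ in the coaction. On $A\otimes\Q$ it is the $\Q[C_4,C_6]$-linear map sending $1,x,x^2$ to $0,1,2x$. The dual of $\Gamma$ acts faithfully on $A\otimes\Q$, so on every comodule $N$ we have $\partial^3=0$, and the coefficient of $r^2$ is $\partial^2/2$. The complex
\begin{equation}\label{eq:three}
N_n\xrightarrow{\partial}N_{n-4}\xrightarrow{\partial^2}N_{n-12}\xrightarrow{\partial}N_{n-16}\xrightarrow{\partial^2}\cdots
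\end{equation}
has no higher cohomology for extended comodules, as one sees by reducing $\Gamma$ to $\F_3[r]/r^3$. It therefore computes $\Ext^{*,n}(N)$.

\subsection{The $E$-homology of $K(\Z,4)$}

Rationally, $\widetilde E_*K$ is free over $A\otimes\Q$ on the primitive classes $t_k$ dual to $a^k$, for $k\ge1$. The Pontryagin product is $t_jt_k=\binom{j+k}jt_{j+k}$. In the manner of Ravenel and Wilson \cite{RW}, let $\beta_{ij}\in\widetilde E_{2i+2j}K$ be the image of the standard class $\beta_i\otimes\beta_j$ under the cup product map $\mathbb CP^\infty\wedge\mathbb CP^\infty\to K$. Rationally,
\begin{equation}\label{eq:beta}
1+\sum\beta_{ij}z^iw^j=\exp\big(t_1\ell(z)\ell(w)\big).
\end{equation}
Let $L\subset\widetilde E_*K\otimes\Q$ be the $A$-span of the products of the $\beta_{ij}$. Let $F\subset L$ be the free $A$-module on the classes $\beta_{kk}=t_k+\cdots$.

\begin{lem}\label{lem:count}
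Suppose that $[L_n:F_n]$ is at least the order of the torsion in total degree $n$ on some page of the Atiyah--Hirzebruch spectral sequence for $\widetilde E_*K$. Then equality holds, no later differential enters or leaves total degree $n$, and $\widetilde E_nK\cong L_n$.
\end{lem}

\begin{proof}
The $\beta_{kk}$ generate $\widetilde H_*K$ modulo torsion. So the order of $\widetilde E_nK/F_n$ is that of the torsion of $E^\infty$ in total degree $n$. On the other hand, $L_n/F_n$ is a subquotient of $\widetilde E_nK/F_n$.
\end{proof}

The bases listed below are triangular, so these indices can be read off from leading coefficients.

\section{The Groups $\Oo_k^{String}(BE_8)$ for $k<21$}

We first treat $K$, one prime at a time.

\subsection{Computation with $6$ Inverted}

\begin{prop}\label{prop:five}
For $p\geq5$ and $k\le20$, the group $\rtmf_kK$ has no $p$-torsion.
\end{prop}

\begin{proof}
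In this range the torsion in $H_*(K;\Z[\frac16])$ consists of a $\Z/5$ in degrees $12,16,20$ and a $\Z/7$ in degrees $16,20$. The element $p\ell_1$ lifts the Hasse invariant. So up to a unit, $\beta_{1p}$ is $c_4t_1/5$ for $p=5$ and $c_6t_1/7$ for $p=7$. The elements $c_4t_1^i/5$ ($i\le3$), $c_4^2t_1/5$ and $c_6t_1^i/7$ ($i\le2$) give the indices required by Lemma~\ref{lem:count}.
\end{proof}

\subsection{Computation at $p=3$}

\begin{prop}\label{prop:three}
For $k\le20$, the group $\rtmf_kK$ has no $3$-torsion.
\end{prop}

\begin{proof}
Through degree $23$, the torsion of $H_*(K;\Z_{(3)})$ has order $3,3,3^2,3^3$ in degrees $8,12,16,20$, and is zero elsewhere. So the torsion on the Atiyah--Hirzebruch $E^2$ page has order $3,3^2,3^5,3^9$ in these total degrees. Multiplying out $t_1$, $\beta_{13}=xt_1$, $\beta_{33}=x^2t_1+t_3$ and $\beta_{19}=\ell_2t_1$, we find the following elements of $L$.
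\[
\begin{array}{c|l}
8&xt_1,\ t_2\\
12&3x^2t_1,\ C_4t_1,\ xt_2,\ x^2t_1+t_3\\
16&3x^3t_1,\ xC_4t_1,\ x^2t_2,\ C_4t_2,\ 3xt_3,\ t_4\\
20&9x^4t_1,\ 3x^2C_4t_1,\ (6x^4-4x^2C_4+\frac23C_4^2)t_1,\ 3x^3t_2,\ xC_4t_2,\\
&3x^2t_3,\ (x^2C_4-3x^4)t_1+C_4t_3,\ x^3t_2+2xt_4,\ t_5
\end{array}
\]
They give the required indices, so they are bases of $\widetilde E_*K$.

The kernel of $\partial^2$ is everything in degrees $4$ and $8$. It is $\langle C_4t_1,xt_2,3t_3\rangle$ in degree $12$, and $\langle3C_6t_1,xC_4t_1,C_4t_2,3xt_3,t_4\rangle$ in degree $16$. In each case it is the image of the next row under $\partial$. For the last case, note that the third and seventh elements of degree $20$ map to $(4xC_4-6C_6)t_1$ and $(3C_6-4xC_4)t_1$. It follows that also $\ker\partial=\operatorname{im}\partial^2$ through degree $12$. By \eqref{eq:three}, $\Ext^{s,n}=0$ for $s>0$ and $n-s\le20$.
\end{proof}

\subsection{Computation at $p=2$}

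The Bockstein spectral sequence gives the torsion of $H_n(K;\Z_{(2)})$ for $n\le22$. We list the orders of its cyclic summands.
\[
\begin{array}{c|cccccccccccc}
n&6&10&12&13&14&16&17&18&19&20&21&22\\ \hline
&2&2,2&4&2&2,2&4,2&2,2&2,2,2,2&2&4,4,2,2&2,2,2&2,2,2,2,2
\end{array}
\]
By \eqref{eq:beta}, we have $\beta_{1,2^i}=\ell_it_1$ and
\[
\beta_{22}=x^2t_1+t_2,\quad \beta_{24}=x\ell_2t_1+x^2t_2,\quad \beta_{44}=\ell_2^2t_1+x^4t_2+9x^2t_3+t_4,\quad \beta_{28}=x\ell_3t_1+\ell_2^2t_2.
\]
By a \emph{monomial} we mean a square-free product of these four classes and $\beta_{11},\beta_{12},\beta_{14},\beta_{18}$.

\begin{lem}\label{lem:lattice}
For even $n\le20$, the group $\widetilde E_nK$ is torsion free, with the following basis.
\[
\begin{array}{c|l}
4&t_1\\
6&xt_1\\
8&2x^2t_1,\ x^2t_1+t_2\\
10&2x^3t_1,\ yt_1,\ 2xt_2\\
12&4x^4t_1,\ 2xyt_1,\ (2x^4+xy)t_1+x^2t_2,\ t_3\\
14&8x^5t_1,\ 2x^2yt_1,\ 4x^5t_1+2x^3t_2,\ 2yt_2,\ 4x^5t_1+xt_3\\
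16&8x^6t_1,\ 4x^3yt_1,\ 2y^2t_1,\ 4x^4t_2,\ 2xyt_2,\ x^2t_3,\ (4x^6+y^2)t_1+x^4t_2+t_4\\
18&16x^7t_1,\ 8x^4yt_1,\ 2xy^2t_1,\ 4x^5t_2,\ 4x^4yt_1+2x^2yt_2,\\
&4x^4yt_1+x^3t_3,\ 4x^4yt_1+yt_3,\ 8x^7t_1+2x^5t_2+2xt_4\\
20&32x^8t_1,\ 8x^5yt_1,\ 4x^2y^2t_1,\ 16x^8t_1+4x^6t_2,\ 4x^3yt_2,\ 2x^2y^2t_1+y^2t_2,\\
&2x^4t_3,\ 2xyt_3,\ (4x^6+2x^3y)t_2+(x^4+xy)t_3+2x^2t_4,\ x^4t_3+t_5
\end{array}
\]
The group $\widetilde E_{22}K$ is spanned by $a_1\widetilde E_{20}K$, $a_3\widetilde E_{16}K$ and the monomials of degree $22$. The only nonzero odd groups through degree $21$ are $E_{17}K=\F_2\{\epsilon\}$ and $E_{21}K=\F_2\{t_1\epsilon\}$.
\end{lem}

\begin{proof}
Row $n$ is obtained by row reduction from the monomials of degree $n$, $2x$ times row $n-2$, and $2y$ times row $n-6$. For $n=6,8,\dots,20$, the base $2$ logarithms of the resulting indices over $F_n$ are
\begin{equation}\label{eq:indices}
1,\ 1,\ 3,\ 5,\ 7,\ 11,\ 16,\ 21.
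\end{equation}
The differential $d^3\colon H_{i+3}K\to H_iK\cdot a_1$ reduces mod $2$ to the dual of $Q_1$. The operation $Q_0Q_1$ sends
\[
d,\ ad,\ bd,\ abc,\ a^2d,\ g\qquad\text{to}\qquad c^2,\ ce+ac^2,\ cf+bc^2,\ c^3,\ a^2c^2,\ e^2.
\]
So on torsion, $d^3$ has rank at least $1,1,1,1,2$ for $i=10,14,16,17,18$. Hence the logarithm of the order of the torsion of $E^4$ in even total degree $n\le20$ is at most the coefficient of $q^n$ in
\[
\frac{q^6+2q^{10}+q^{12}+2q^{14}+2q^{16}+3q^{18}+3q^{20}}{(1-q^2)(1-q^6)}.
\]
These coefficients are the numbers \eqref{eq:indices}. Lemma~\ref{lem:count} gives the bases, and shows that there are no other differentials in this range.

What remains in odd degrees is a $\Z/2$ in $H_{17}$ and a $\Z/2$ in $H_{21}$. The generator $\epsilon$ of the first annihilates $Q_1(ad)=af+cd$. It also annihilates $be+cd$ and $af+abc$, which are reductions of integral torsion classes. So it takes the value $1$ on $cd$, and $t_1\epsilon$ takes the value $1$ on $acd$.

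Finally, our eight generators are detected by the primitives $a,b,a^2,d,b^2,a^4,g,d^2$. The monomials are therefore independent in the exterior algebra $H_*(K;\F_2)$. There are five of degree $22$, so they generate $H_{22}K$. The rest of $E^\infty$ in total degree $22$ is decomposable over $A$.
\end{proof}

Comparing coefficients, we find the primitives in degrees $16$ and $20$:
\begin{align}
&\lambda_1C_6t_1+\lambda_2C_4t_2+\lambda_4t_4,&&4\mid\lambda_1,\quad2\mid\lambda_4,\quad4\mid\lambda_2-\lambda_4;\label{eq:p16}\\
&\lambda_1C_4^2t_1+\lambda_2C_6t_2+\lambda_3C_4t_3+\lambda_5t_5,&&2\mid\lambda_2,\quad32\mid\lambda_1-8\lambda_2,\quad2\mid\lambda_3-\lambda_5.\label{eq:p20}
\end{align}
As usual, $h_1\in\Ext^{1,2}(A)$ and $h_2\in\Ext^{1,4}(A)$ detect $\eta$ and $\nu$.

\begin{lem}\label{lem:E2}
In stems $n-s\le20$, the groups $\Ext^{s,n}(\widetilde E_*K)$ with $s>0$ are spanned over $\F_2$ by
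\[
h_1^i\alpha,\quad h_1^{i+1}\gamma,\quad h_1^i\alpha',\quad h_1^i\delta,\quad h_1^{i+1}\epsilon\quad(i\geq0),\qquad h_2\mu',\qquad h_2\epsilon.
\]
Here $\alpha,\gamma,\alpha',\delta,\mu'$ have bidegrees $(s,n)=(1,10),(0,12),(1,18),(2,20),(0,16)$. The listed classes are independent in stems at most $19$, and $h_2\epsilon\neq0$.
\end{lem}

\begin{proof}
Elements of degree at least $22$ do not affect these stems, and we ignore them. The odd part of $\widetilde E_*K$ is then a sum of two copies of the trivial comodule $\F_2$. This accounts for the multiples of $\epsilon$.

The even part $N$ lies in the comodule $S=\Z_{(2)}[x,y]\{t_1,t_2,\dots\}$. Put
\[
V_i=(N\cap2^iS)/(N\cap2^{i+1}S)\subset S/2.
\]
These are $\bar\Gamma$-comodules, and there is a variant of the algebraic Novikov spectral sequence, running from $\bigoplus_i\Ext_{\bar\Gamma}(V_i)$ to the $2$-completion of $\Ext(N)$.

The dual of $\bar\Gamma$ is $\A(1)$ with degrees doubled. Its generators send $x^iy^j$ to $ix^{i-1}y^j$ and to $\binom i2x^{i-2}y^j+jx^{i+1}y^{j-1}$, and $S/2$ is cofree. We need the four comodules below. Their standard $\A(1)$ charts give the following classes with $s>0$, in the range we need.
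\[
\begin{array}{l|l}
\F_2&h_1^i,\ h_2,\ h_2^2\\
C=\langle1,x\rangle&h_2\\
J'=\langle1,x,x^2,y,xy\rangle&h_1\text{-towers starting at }(1,6)\text{ and }(2,16)\\
W=\langle1,x,x^2,x^3,y,xy,x^2y\rangle&\Ext_{\bar\Gamma}(\F_2)\text{ shifted by }(1,12)
\end{array}
\]
Here $J'$ is the doubled Joker, and $W$ is $\bar\Gamma$ without its top class.

Set $\gamma=x^4t_1$, $\mu=y^2t_1$, $\mu'=x^4t_2+t_4$ and $\omega=\mu+\mu'$. We read off the $V_i$ through degree $20$ from Lemma~\ref{lem:lattice}, omitting cofree summands:
\begin{align*}
V_0&=\Sigma^4J'\oplus\F_2\omega,& V_1&=Wt_1\oplus Wt_2\oplus C\mu\oplus C\mu',\\
V_2&=\F_2\gamma,& V_3&=J'\gamma,\qquad V_i=0\quad(i\ge4).
\end{align*}
The first summand of $V_0$ is $\langle t_1,xt_1,x^2t_1+t_2,yt_1,xyt_1+x^2t_2\rangle$. Trivial summands in degree $20$, such as $y^2t_2\in V_0$, count as cofree here. Let $\alpha$ and $\delta$ start the towers of $\Sigma^4J'$, and let $\alpha'$ start the first tower of $V_3$. Let $\zeta\in\Ext^{1,16}$ and $\zeta'\in\Ext^{1,20}$ be the classes from $Wt_1$ and $Wt_2$.

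The class $\gamma\in V_2$ is the leading term of the primitive $4C_4t_1$. By \eqref{eq:p16}, $\mu'\in V_1$ is also the leading term of a primitive, while $\mu\in V_1$ and $\omega\in V_0$ are not. The only possibility is
\[
d_1\mu=h_2\gamma,\qquad d_1\omega=\zeta.
\]
Next, an element of $N$ lifting $y^2t_2\in V_0$ is
\[
27(2x^2y^2t_1+y^2t_2)=C_6t_2+2\big(27x^2y^2t_1+(9x^3y-x^6)t_2\big).
\]
So $d_1(y^2t_2)$ is the coboundary of $x^2\mu+(x^3y+x^6)t_2\in(S/2)/V_1$. That is,
\[
d_1(y^2t_2)=h_2\mu+\zeta'.
\]
These three differentials and their multiples by $h_1$ and $h_2$ leave only the listed classes, after adding $h_1^2\omega$ to $\delta$ if necessary. A differential lowers $n-2s$ by $2$. The only remaining source that could affect stems at most $19$ is thus $h_2\mu'$, which is a product of permanent cycles.

Finally, $h_1$ is injective on $\Ext^{2,20}$ and $2h_1=0$, so this group of order $4$ is elementary. It follows that all the listed classes are killed by $2$.
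\end{proof}

\begin{prop}\label{prop:two}
For $k=15,\dots,20$, the groups $\rtmf_kK\otimes\Z_{(2)}$ are
\[
0,\quad\Z_{(2)}^3,\quad(\Z/2)^2,\quad(\Z/2)^3,\quad\Z/2,\quad\Z_{(2)}^4\oplus\Z/2.
\]
Multiplication by $\eta$ is injective in degree $17$, and $\nu\epsilon$ generates the torsion in degree $20$.
\end{prop}

\begin{proof}
Since $\rtmf_{11}K=0$ \cite{Hill}, a $d_3$ from $\Ext^{0,12}$ hits $h_1^2\alpha$. Thus $d_3(h_1^i\gamma)=h_1^{i+2}\alpha$ for $i\ge1$. This leaves the following classes of positive filtration in stems $15$ through $19$:
\[
17\colon\ \alpha';\qquad18\colon\ h_1\epsilon,\ h_1\alpha',\ \delta;\qquad19\colon\ h_2\mu',\ h_1^2\epsilon,\ h_1^2\alpha',\ h_1\delta.
\]
As $\Ext^{0,18}=\Ext^{0,19}=0$, no other differential starts in a stem below $20$. So $\eta$ is injective on $\rtmf_{17}K$, which is therefore $(\Z/2)^2$. Also $\rtmf_{18}K=\Ext^{2,20}\oplus\F_2\{\eta\epsilon\}=(\Z/2)^3$.

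We claim that the permanent cycles have index at least $8$ in $\Ext^{0,20}$. Given this, $h_1^2\epsilon$, $h_1^2\alpha'$ and $h_1\delta$ are all boundaries, as are their $h_1$-multiples. The proposition then follows from Lemma~\ref{lem:E2}.

To prove the claim, we use the $C_2$-action on $E$ over $tmf$. It is Real oriented, and each class of $\pi_{2j}E$ refines to degree $j(1+\sigma)$ \cite{HM}. Let $C_2$ act on $\mathbb CP^\infty$ by conjugation and trivially on $K$. The cup product map is Borel equivariant, because a product of two twisted Euler classes is untwisted. By Lemma~\ref{lem:lattice}, every class of $\widetilde E_{2j}K$ with $j\le11$ therefore refines to degree $j(1+\sigma)$.

In the $RO(C_2)$-graded homotopy fixed point spectral sequence of $E\wedge K$, a class $\xi\in\widetilde E_{20}K$ is thus $u_{2\sigma}^5$ times a permanent cycle. The differential $d_3u_{2\sigma}=a_\sigma^3\bar a_1$ \cite{HK,HM} shows that $d_3\xi$ is represented by
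\[
a_1\xi\in H^3(C_2;\widetilde E_{22}K)=\widetilde E_{22}K/2.
\]
This group receives no $d_2$. Indeed, $t_1\epsilon$ lifts to a class of order $2$ in $\rtmf_{21}K$. So $H^1(C_2;E_{21}K)$ comes from the spectral sequence for $E\wedge S^{21}/2$, a spectrum with $\pi_{22}=0$. Consequently, if $\xi$ comes from $\rtmf_{20}K$, then $x\xi\in L_{22}$.

Write $[m]$ for the coefficient of $m$, and consider the functionals
\begin{gather*}
\tfrac18[x^7t_2],\qquad \tfrac18[x^3y^2t_1]+\tfrac14[xy^2t_2]+\tfrac12[x^2yt_3]+\tfrac12[xt_5],\\
\tfrac1{64}[x^9t_1]+\tfrac1{16}[x^7t_2]+\tfrac14[x^5t_3]-\tfrac14[xt_5].
\end{gather*}
They are integral on $2xL_{20}$, on $2yL_{16}$, and on the five monomials
\begin{gather*}
2\ell_3t_2,\qquad2x\ell_2^2t_2+3x^5t_3+36x^3t_4+5xt_5,\qquad2x\ell_2^2t_2+3x^2\ell_2t_3,\\
6x^2\ell_2t_3+12x^3t_4,\qquad6x^2\ell_2t_3+12\ell_2t_4.
\end{gather*}
So they are integral on $L_{22}$. Now take for $\xi$ the primitives \eqref{eq:p20} with $(\lambda_1,\lambda_2,\lambda_3,\lambda_5)$ equal to $(16,2,0,0)$, $(0,0,1,1)$ and $(32,0,0,0)$. Modulo integers, the values of the functionals on $x\xi$ are $(\frac12,\frac12,\frac12)$, $(0,\frac12,0)$ and $(0,0,\frac12)$. These are independent, which proves the claim.
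\end{proof}

\begin{remark}
The computation gives two congruences for an integral class $a$ of degree $4$ on a closed String manifold. In dimension $16$, the number $\int a^4$ is even, by \eqref{eq:p16}. In dimension $20$, the number $\int a^5$ is even, by the first two functionals.
\end{remark}

\subsection{Passage to $BE_8$}

Let $\iota$ be the bottom class of $Y$, and work first at $2$. Through degree $21$, $E_*Y$ is even and torsion free, while $E_{odd}K$ is finite. So $0\to E_*Y\to\widetilde E_*BE_8\to\widetilde E_*K\to0$ is exact in this range. The class $h_1^3\iota$ is nonzero for $Y$, and $\Ext^{2,22}(\widetilde E_*K)=0$ by Lemma~\ref{lem:E2}. Hence $h_1^3\iota\neq0$ in $\Ext(\widetilde E_*BE_8)$. Since $E_{19}BE_8=0$, the classes $h_1\iota$ and $h_1^2\iota$ are not boundaries. With Lemma~\ref{lem:Y}, this gives exact sequences, integrally,
\begin{equation}\label{eq:ses}
0\to tmf_kY\to\rtmf_kBE_8\to\rtmf_kK\to0\qquad(k\le20).
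\end{equation}

In degree $17$, multiplication by $\eta$ is injective on both ends, so the middle group is elementary. In degree $18$, the middle group is the sum of $\F_2\{\eta\epsilon\}$ and a subgroup of $\Ext^{2,20}(\widetilde E_*BE_8)$. Multiplication by $h_1$ is injective on that $\Ext$ group, so this group too is elementary. In degree $20$, the kernels in \eqref{eq:twenty} and \eqref{eq:ses} are torsion free, and $\nu\epsilon$ lifts to an element of order $2$ because $\epsilon$ does. So the torsion is $\Z/2$ in each case.

Together with Propositions~\ref{prop:five}, \ref{prop:three} and \ref{prop:two}, this proves Theorem~\ref{thm:one}.

\section{The Groups $\Oo_k^{String}(BE_8^{\wedge m})$ for $k<20$}

We may again work with $tmf$ and $K$. By Hill's theorem, the fiber of $tmf\wedge K\to\Sigma^4H\Z$ is $7$-connected. So $\rtmf_k(K^{\wedge4})=\widetilde H_{k-4}(K^{\wedge3})$ for $k\le19$, which gives the last row of Theorem~\ref{thm:two}. It remains to treat $m=2,3$.

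\subsection{The Case of Odd Primes}

\begin{prop}\label{prop:smashodd}
For $k\le19$, the odd torsion of $\rtmf_k(K\wedge K)$ is $\Z/3$ in degree $12$ and $(\Z/3)^2\oplus\Z/5$ in degree $16$. That of $\rtmf_k(K^{\wedge3})$ is $(\Z/3)^2$ in degree $16$.
\end{prop}

\begin{proof}
Let $I$ be the ideal $(p,p\ell_1)$ of $A$. Through degree $15$, the $A$-module $N=\widetilde E_*K$ is
\[
\Sigma^4I\oplus\Sigma^8I\oplus\Sigma^{12}A\quad(p=3),\qquad\Sigma^4I\oplus\Sigma^8A\oplus\Sigma^{12}A\quad(p=5),
\]
and it is free for larger $p$. There are no higher Tor terms in our range, so $\widetilde E_*(K^{\wedge m})=N^{\otimes m}$ through degree $19$. The torsion of $I\otimes I$ is a copy of $A/I$, generated by $p\otimes p\ell_1-p\ell_1\otimes p$. This gives the stated groups for $m=2$. For $m=3$, the torsion is generated by the differences of the three permutations of $xt_1\otimes t_1\otimes t_1$. All of this torsion is primitive.

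It remains to show at $p=3$ that $\ker\partial^2=\operatorname{im}\partial$ through degree $16$. Since $\partial$ maps onto $N_4$ and $N_8$, and $t_1,t_2$ are primitive, this is clear except for $m=2$ in degree $16$. Put $u=\beta_{13}$ and $w=\beta_{33}$. By the proof of Proposition~\ref{prop:three}, the cokernel of $\partial$ in this degree is generated by $t_1\otimes w$, $u\otimes u$ and $w\otimes t_1$. In it we have $a_4t_1\otimes t_1=3t_1\otimes w$. Now
\[
\partial(u\otimes w)=t_1\otimes w+2u\otimes u-a_4t_1\otimes t_1.
\]
This relation and its mirror image identify the three generators. As $\partial^2(u\otimes u)=2t_1\otimes t_1$ has infinite order, $\partial^2$ is injective on the cokernel.
\end{proof}

\subsection{The Case of $p=2$}

Here we use the Adams spectral sequence over $\A(2)$, as in \cite{Hill}. Bidegrees are now written (stem, filtration). Put $\Ind=\A(2)\otimes_{\A(1)}-$ and $u=d+ab$, and define $\A(1)$-modules
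\[
B=\langle a,b,c\rangle,\qquad J=\langle d,e,b^2,f,c^2\rangle,\qquad D=\langle u,\ e+ac,\ f+bc\rangle.
\]
The $\A(2)$-module $P$ generated by $a$ restricts to $B\oplus\F_2\{a^2\}\oplus J$. Through degree $16$,
\[
\widetilde H^*K=P\oplus\Ind D\oplus\Ind\Sigma^8B\oplus\F_2\{a^4\},
\]
where the middle summands are generated by $u$ and $a^3$.

Let $Z$ be the kernel of $\Ind B\to P$. Through degree $16$ it has one class in each of the degrees $10,11,13,14,15,16$. The map $\Ind D\to Z$ sending $u$ to $Sq^6\otimes a$ is an isomorphism in this range. For any module $G$, change of rings gives an exact sequence
\begin{equation}\label{eq:les}
\Ext^s_{\A(2)}(P\otimes G)\to\Ext^s_{\A(1)}(B\otimes G)\xrightarrow{\phi}\Ext^s_{\A(2)}(Z\otimes G)\to\Ext^{s+1}_{\A(2)}(P\otimes G).
\end{equation}
If $G$ starts in degree $j$, the third term is $\Ext_{\A(1)}^s(D\otimes G)$ through stem $j+15$, and also in stem $j+16$ when $s=0$. Since $\chi(Sq^6)=Sq^4Sq^2$, in filtration zero $\phi$ is dual to the map on indecomposables
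\begin{equation}\label{eq:phi}
u\otimes z\mapsto a\otimes Sq^4Sq^2z.
\end{equation}

The modules $B$, $J$, $D$ are stably invertible over $\A(1)$, so their products have the standard charts \cite{AP}. We have $D\otimes B=\Sigma^{14}\A(1)\oplus\Sigma^{17}\F_2$, and $a\otimes d$ generates a free summand of $B\otimes J$. The following table is complete through stem $19$, and through stem $20$ in the last three rows. The letter $T$ marks the start of an $h_0$-tower, and classes at $(n,s)$ and $(n+1,s+1)$ in one row are joined by $h_1$.
\[
\begin{array}{c|l}
B\otimes B&T(8,0),\ (10,0),\ T(12,1),\ T(16,2),\ (17,3),\ (18,4)\\
\Sigma^8B&T(12,0),\ T(16,1),\ (17,2),\ (18,3)\\
B\otimes J&(14,0),\ T(16,0),\ (17,0),\ (18,1)\\
B^{\otimes3}&T(12,0),\ (14,0),\ (14,0),\ T(16,0),\ (17,0),\ (18,1)\\
D\otimes B&(14,0),\ T(17,0),\ (18,1),\ (19,2)\\
\Sigma^8D&(18,0),\ (19,1)\\
D\otimes J&(20,0)
\end{array}
\]

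\begin{prop}\label{prop:square}
For $k=15,\dots,19$, the groups $\rtmf_k(K\wedge K)\otimes\Z_{(2)}$ are
\[
0,\quad\Z_{(2)}^4\oplus\Z/2,\quad(\Z/2)^2,\quad(\Z/2)^5,\quad\Z/2.
\]
\end{prop}

\begin{proof}
\emph{The $E_2$ term.} Take $G=P$ in \eqref{eq:les}. The map $\phi$ is an isomorphism at $(14,0)$ by \eqref{eq:phi}. It vanishes in stems $17$ and $18$ by linearity over $h_0$ and $h_1$. In stems $15$ through $19$ we obtain the following classes, where the last two rows each occur twice.
\[
\begin{array}{c|l}
P\otimes P&T(16,s)\text{ for }s=0,1,1,2;\quad(17,s)\text{ for }s=0,1,2,2,3;\\
&\text{the $h_1$-multiples of these five classes of stem }17;\\
&(19,1);\quad\text{a subspace }\mathcal Z\text{ of stem }19\text{ in filtrations }\geq2\\ \hline
\Ind D\otimes P&T(17,0),\ (18,1),\ (19,2),\ (18,0),\ (19,1)\\ \hline
\Ind\Sigma^8B\otimes P&T(16,0),\ (18,0)
\end{array}
\]
The subspace $\mathcal Z$ comes from the classes of positive filtration in stem $20$ of $\Ext(Z\otimes P)$. These restrict to zero on $Z\otimes P_{\geq6}$, because the restriction factors through $\Ext_{\A(1)}(D\otimes P)$. So $\mathcal Z$ consists of products of the bottom class of $K$ with classes in stem $15$ for $K$. Stem $14$ of the $E_2$ term for $K$ is empty, and $\rtmf_{15}K=0$, so all classes in stem $15$ are boundaries. Thus $\mathcal Z$ consists of permanent cycles that vanish in $E_\infty$.

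\emph{Differentials.} For $K$ we have $d_2x_{10}=h_1x_8$ \cite{Hill}, where $x_8$ and $x_{10}$ lie at $(8,1)$ and $(10,0)$. The product $x_8\otimes x_8$ maps to the start of the tower $T(16,2)$ of $B\otimes B$. So $x_{10}\otimes x_8$ and $x_8\otimes x_{10}$ both hit the class at $(17,3)$, and they are the two classes at $(18,1)$ in the middle row. Their $h_1$-multiples both hit the class at $(18,4)$, and the sum of these $h_1$-multiples is $d_2(x_{10}\otimes x_{10})$.

Next map to the Adams spectral sequence for $ko$. A class at $(18,0)$ in the middle row becomes $x_{10}\otimes y_8$, possibly plus $y_{14}\otimes y_4$. Here $y_4,y_8,y_{14}$ are dual to $a,a^2,au$, and they are $d_2$-cycles by degree and $h_0$-linearity. So the two classes at $(18,0)$ have differentials mapping to $h_1x_8\otimes y_8$ and $y_8\otimes h_1x_8$, which are independent. Thus $d_2$ is onto at $(17,2)$, and hence at $(18,3)$.

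Finally, $d_2$ is injective on the two towers in stem $17$. This follows by mapping to the spectral sequence for $H\Z$, where they produce the summand $(\Z/4)^2$ of $H_{16}(K\wedge K)$.

Apart from $\mathcal Z$, the remaining classes have filtrations $0,1$ in stem $17$, filtrations $0,0,1,1,2$ in stem $18$, and filtration $1$ in stem $19$. In stem $16$, the dimensions in filtrations $0,1,2,\dots$ are $3,5,4,4,\dots$. The boundaries of the two tower generators support $h_1$, so they are not $h_0$-multiples. Hence in stem $16$, multiplication by $h_0$ is surjective from filtration $1$ on and bijective from filtration $2$ on. The other classes of stem $17$ are $h_0$-torsion, so there are no further differentials.

\emph{Extensions.} In stem $16$, the subgroup of positive filtration is therefore $\Z_{(2)}^4\oplus\Z/2$. It contains all the torsion, since filtration zero is detected by the integral classes $a^i\otimes a^{4-i}$. In stem $17$, multiplication by $\eta$ is injective, so the group is elementary. In stem $18$, $h_0$ kills both classes of filtration $1$, so the subgroup of positive filtration is $(\Z/2)^3$.

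For the other two classes of stem $18$, let $\mathbf B=S^0\cup_\eta e^2\cup_2e^3$. The group $\pi_2(\mathbf B\wedge\mathbf B)$ is $\Z/2$, and its generator is nonzero on both $2$-cells in mod $2$ homology. Since $\rtmf_kK=0$ for $k=5,6,13,14$, there are maps from $\Sigma^4\mathbf B$ and $\Sigma^{12}\mathbf B$ to $tmf\wedge K$ whose bottom cells are detected by $a$ and $a^3$. Their two products give elements of order $2$, detected by $b\otimes a^3$ and by $a^3\otimes b$ respectively.
\end{proof}

\begin{prop}\label{prop:cube}
For $k=12,\dots,19$, the groups $\rtmf_k(K^{\wedge3})\otimes\Z_{(2)}$ are
\[
\Z_{(2)},\quad0,\quad(\Z/2)^2,\quad0,\quad\Z_{(2)}^3,\quad\Z/2,\quad(\Z/2)^7,\quad0.
\]
\end{prop}

\begin{proof}
Take $G=P\otimes P$ in \eqref{eq:les}. Through stem $19$, the source of $\phi$ comes from $B^{\otimes3}$ and two copies each of $\Sigma^8B\otimes B$ and $B\otimes J\otimes B$. The last module contributes only a class at $(18,0)$.

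Through stem $20$, the target consists of classes at $(18,0)$ and $(20,0)$, dual to $u\otimes a\otimes a$ and $u\otimes a\otimes b$. Under \eqref{eq:phi}, these elements have components $a\otimes d\otimes a$ and $a\otimes d\otimes b$ in $B\otimes J\otimes B$. Both are indecomposable, so $\phi$ is onto.

The three summands $\Ind D\otimes P\otimes P$ each add one class at $(18,0)$. The $E_2$ term thus consists of $T(12,0)$, two classes at $(14,0)$, three towers $T(16,0)$, one class at each of $(17,0)$ and $(18,1)$, and six classes at $(18,0)$. Multiplication by $h_0$ is zero outside the towers, so there are no differentials or hidden extensions.
\end{proof}

Propositions~\ref{prop:smashodd}, \ref{prop:square} and \ref{prop:cube} complete the proof of Theorem~\ref{thm:two}.

\section{The Groups $\Omega_k^{String}(BE_8)[\frac16]$ for all $k$}

The ranks in Theorem~\ref{thm:three} are given by rational homology. At primes $p\geq5$, the spectrum $MString$ is a wedge of even suspensions of $BP$ \cite{Hovey}. For $p\geq7$ the homology of $BE_8$ is even and torsion free, so the same holds for its String bordism. It remains to compute $BP_*BE_8$ at $p=5$. The notation of this section is independent of that of the previous ones.

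\subsection{Cohomology of $BE_8$ at $p=5$}

Let $T$ be a maximal torus of $E_8$, and let $V\cong(\Z/5)^3$ be the non-toral subgroup. Inside $SU(5)\times_{\Z/5}SU(5)$, it is generated by the center, a pair of diagonal matrices, and a pair of cyclic permutation matrices. Its Weyl group is $SL_3(\F_5)$. So every subgroup $W\subset V$ of rank $2$ lies in a maximal torus $T_W$ normalized by $V$.

Write $H^*BV=S\otimes\Lambda(y_1,y_2,y_3)$, with $S=\F_5[x_1,x_2,x_3]$ and $Q_ny_i=x_i^{5^n}$. Put $u=y_1y_2y_3$. The ring $R=S^{SL_3}$ is polynomial on $e=Q_0Q_1Q_2u$ and the Dickson invariants $c_1,c_2$, of degrees $62,240,200$. Up to a unit, $e$ is the product of the $31$ pairwise independent linear forms. Set
\[
M'=\bigoplus_{I\subset\{0,1,2\}}R\,Q_Iu,\qquad M=eRu\oplus\bigoplus_{I\neq\emptyset}R\,Q_Iu.
\]
We use the following known description of the cohomology.

\begin{thm}[see \cite{KY,Kameko,KM}]\label{thm:KY}
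Restriction from $H^*(BE_8;\F_5)$ to $H^*BT\times H^*BV$ is injective. The image in $H^*BV$ is $\F_5[c_1,c_2]\oplus M$.
\end{thm}

\begin{lem}\label{lem:torus}
A class of even degree in $H^*BE_8$ which vanishes on $T$ lies in $\sum_iQ_iH^{odd}BE_8$. Over $\Lambda(Q_0,Q_1,\dots)$, the module $H^*BE_8$ is the sum of $M$ and a trivial module in even degrees.
\end{lem}

\begin{proof}
Let $\xi$ be such a class, and write $\xi|_V=f+\sum_{i\le2}f_iQ_iu$ with $f,f_i\in R$. Take $W=\ker y_3$, and compare the Serre spectral sequences of $BV$ and $B(T_WV)$ over $B(V/W)$. In the second, $\xi$ has filtration at least $2$, since $H^*BT_W$ is even. Also $H^*BT_W$ restricts into $\F_5[x_1,x_2]$. So modulo terms of degree at least $3$ in the classes from $H^*B(V/W)$, we have $\xi|_V\in x_3\F_5[x_1,x_2]$.

Now $Q_iu=Q_i(y_1y_2)y_3+y_1y_2x_3^{5^i}$. Comparing coefficients modulo $x_3$ gives $f\equiv f_0\equiv0$ and $f_1x_j^5+f_2x_j^{25}\equiv0$ for $j=1,2$. So $x_3$ divides $f$ and all the $f_i$, and by invariance so does $e$. Thus $\xi|_V$ lies in $\sum Q_iM^{odd}$, and Theorem~\ref{thm:KY} gives the first statement.

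It follows that the kernel of restriction to $T$ injects into $M$. Enlarge it to a graded subspace mapping isomorphically onto $M$. This subspace contains the image of every $Q_n$, so it is a submodule. It splits the projection to $M$, whose kernel is even.
\end{proof}

\subsection{The Adams Spectral Sequence}

Let $\mathcal P=\F_5[v_0,v_1,\dots]$ and $\mathcal P'=\F_5[v_3,v_4,\dots]$. A star denotes the graded dual.

\begin{prop}\label{prop:BP}
The Adams spectral sequence for $BP_*BE_8$ collapses. Its even part is $v_0$-torsion free. Its odd part is $\Sigma^3\mathcal P'\otimes(eR)^*$, and there
\[
\ker v_0^j=\Sigma^3\mathcal P'\otimes(eR/e^{4j+1}R)^*.
\]
\end{prop}

\begin{proof}
For $n\geq3$ there are $D_{n,i}\in R$ such that $x^{5^n}=\sum_{i\le2}D_{n,i}x^{5^i}$ for all linear forms $x$. Hence $Q_n=\sum_{i\le2}D_{n,i}Q_i$ on $H^*BV$. We have $D_{3,0}=\pm e^4$ and $D_{n+1,0}=D_{n,2}^5D_{3,0}$, so $e^4$ divides every $D_{n,0}$.

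The Koszul complex $\mathcal P\otimes M'^*$ computing $\Ext(M')$ therefore has differential $\sum_{i\le2}w_iQ_i^*$, where
\[
w_i=v_i+\sum_{n\geq3}v_nD_{n,i}.
\]
The $w_i$ form a regular sequence on $\mathcal P\otimes R^*$. So $\Ext(M')=\Sigma^3\mathcal P'\otimes R^*$, and the action of $v_0,v_1,v_2$ is determined by $w_i=0$.

The quotient $M'/M=(R/e)u$ is a trivial module, and the induced map on $\Ext$ is the evident map
\[
\Sigma^3\mathcal P\otimes(R/e)^*\to\Sigma^3\mathcal P'\otimes R^*.
\]
Its cokernel $\Sigma^3\mathcal P'\otimes(eR)^*$ is the odd part of $\Ext(M)$. There $v_0$ acts as $\pm(v_3+\cdots)e^4$, and the first factor is injective because it is monic in $v_3$. This gives the formula for $\ker v_0^j$.

The kernel of the map is $v_0$-torsion free, and it is generated in filtration $1$ by the subspaces $w_i(R/e)^*$. So the even part of $\Ext(M)$ is $v_0$-torsion free and generated in filtration $0$. By Lemma~\ref{lem:torus}, the same holds for $BE_8$, and the even classes of filtration $0$ come from $BT$. All even classes are therefore permanent cycles. So are the odd classes, since they are $v_0$-power torsion.
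\end{proof}

\subsection{Extensions}

\begin{prop}\label{prop:ext}
Every class in $\ker v_0^j$ is represented by an element of $BP_*BE_8$ killed by $5^j$.
\end{prop}

\begin{proof}
Embed $V$ in a $3$-torus $\mathbb T$, and put $H=BP_*B\mathbb T$. The transfer $\tau\colon H\to BP_{*+3}BV$ of the principal $\mathbb T/V$-bundle $BV\to B\mathbb T$ is linear over $BP^*B\mathbb T$, a ring which maps onto $BP^*BV$. In mod $5$ homology, $\tau$ sends $\varphi\in S^*$ to a functional taking $fu$ to $\pm\varphi(f)$.

Choose $31$ primitive characters $\chi$ of $\mathbb T$ representing the lines of characters of $V$. Let $x_\chi$ be their Euler classes, and put $\hat e=\prod x_\chi$. This reduces to a unit multiple of $e$. Each $x_\chi$ acts surjectively on $H$, with kernel $BP_*B(\ker\chi)$. Each other $x_{\chi'}$ acts surjectively on this kernel, by Nakayama's lemma. By induction on the number of factors,
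\[
\ker\hat e=\sum_\chi\ker x_\chi.
\]

\emph{First, $\tau(\ker\hat e)$ maps to zero in $BP_*BE_8$.} By the Gysin sequence, $\tau(\ker x_\chi)$ comes from the odd homology of the circle bundle $B(W\times\Z)$, where $W=V\cap\ker\chi$. That homology is the sum of $BP_*[S^1]$ and a torsion group. The first summand maps to zero because $BE_8$ is simply connected. The second maps to zero in the odd homology of $B(T_W\rtimes\Z)$, which is torsion free by the Wang sequence. The map to $BE_8$ factors through that space.

\emph{Second, $5$ acts on $\tau H$ as $\theta\hat e^4$ for some $\theta\in BP^*B\mathbb T$.} This is the familiar identity for level structures (compare \cite{Strickland}). The Euler classes $x_\psi$ of the $125$ characters of $V$ are roots of the series $[5](z)$. Divide this series by $\prod_\psi(z-x_\psi)$. The coefficients of the remainder are killed by the Vandermonde determinant of the $x_\psi$. That determinant is a unit times a power of $\hat e$, so it acts surjectively on $\tau H$. The coefficients of the remainder therefore act as zero, and comparing linear terms gives the claim.

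Now let $\varphi\in(eR/e^{4j+1}R)^*$, and extend it to a functional on $S/e^{4j+1}S$. Since $\hat e$ acts surjectively on $(5,v_1,v_2,\dots)H$, we can lift this functional to an element $h\in H$ with $\hat e^{4j+1}h=0$. The image of $\tau h$ in $BP_*BE_8$ represents $\varphi$, and
\[
5^j\tau h=\tau(\theta^j\hat e^{4j}h)\in\tau(\ker\hat e).
\]
So this image is killed by $5^j$. Multiplying by monomials in $v_3,v_4,\dots$ finishes the proof.
\end{proof}

Conversely, an element killed by $5^j$ is detected in $\ker v_0^j$. By Propositions~\ref{prop:BP} and \ref{prop:ext}, $BP_{even}BE_8$ is torsion free, and the length of the kernel of $5^j$ on $BP_{odd}BE_8$ has generating function
\[
g_j(q)=\frac{q^{65}(1-q^{248j})}{(1-q^{62})(1-q^{200})(1-q^{240})}\prod_{n\geq3}\big(1-q^{2\cdot5^n-2}\big)^{-1}.
\]
The summands $\Z/5^j$ are counted by $2g_j-g_{j-1}-g_{j+1}$. The suspensions of $BP$ in $MString_{(5)}$ are counted by $\Pi(q)\prod_{n\geq1}(1-q^{2\cdot5^n-2})$. The product of these two series is the one in Theorem~\ref{thm:three}, which is now proved.

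\end{document}
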